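\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\LLL{{\mathcal L}}
\def\DDD{{\mathcal D}}
\def\Jconn{{\mathcal J_{\mathrm{conn}}}}
\def\maj{{\mathrm{maj}}}
\def\xx{{\mathbf x}}

\begin{document}

\title{Forests with duplications via heaviest chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the F\'eray--Reiner product formula for linear extensions of forests with duplications from one change of variables, Stanley's transfer map. We also show that the formula holds for no other naturally labelled posets.
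\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is a short proof of the formula of F\'eray and Reiner \cite[Theorem 1.1]{FR} that counts the linear extensions of a forest with duplications by major index. We first recall the formula and its known proofs, then describe the present proof, and finally state a converse.

\subsection{The product formula}
Let $P$ be a poset on $\{1,2,\ldots,n\}$. It is \emph{naturally labelled} if $i<_P j$ implies $i<j$. Write $\LLL(P)$ for its set of linear extensions $w=(w(1),\ldots,w(n))$, and $\maj(w)$ for the sum of the \emph{descents} of $w$, the positions $i$ with $w(i)>w(i+1)$. Put $[m]_q:=(1-q^m)/(1-q)$ and $[n]!_q:=[1]_q\cdots[n]_q$.

Let $\Jconn(P)$ be the set of nonempty order ideals of $P$ with connected Hasse diagram. Let $\Pi(P)$ be the set of unordered pairs of such ideals that \emph{intersect nontrivially}, meaning that they meet and neither contains the other.

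The \emph{forests with duplications} are the posets generated from one-element posets by three operations.

\smallskip\noindent
{\sf Disjoint union:} Pass from $P_1,P_2$ to $P_1\sqcup P_2$.

\smallskip\noindent
{\sf Hanging:} To \emph{hang $P_2$ below an element $a$ of $P_1$}, start from $P_1\sqcup P_2$ and put every element of $P_2$ below every element of $(P_1)_{\geq a}$.

\smallskip\noindent
{\sf Duplication of a hanger:} Call $a$ a \emph{hanger} of $P$ if $P_{<a}$ is nonempty and hanging it below $a$ in $P\setminus P_{<a}$ gives back $P$. To \emph{duplicate} it, adjoin an element $a'$ that is incomparable to $a$ and is related to all other elements as $a$ is.

\begin{theorem}[F\'eray and Reiner]\label{thm:main}
Every naturally labelled forest with duplications $P$ on $\{1,2,\ldots,n\}$ satisfies
\begin{equation}\label{eq:main}
\sum_{w\in\LLL(P)}q^{\maj(w)}
=[n]!_q\cdot
\frac{\prod_{\{J_1,J_2\}\in\Pi(P)}\big[\,|J_1|+|J_2|\,\big]_q}
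{\prod_{J\in\Jconn(P)}\big[\,|J|\,\big]_q}.
\end{equation}
At $q=1$ this reads
$|\LLL(P)|=n!\,\prod_{\{J_1,J_2\}\in\Pi(P)}(|J_1|+|J_2|)\big/\prod_{J\in\Jconn(P)}|J|$.
\end{theorem}

Without duplications one recovers Knuth's hook formula for forests \cite[\S 5.1.4, Exer.~20]{Knuth} and the naturally labelled case of its $q$-analogue, due to Bj\"orner and Wachs \cite{BW}.

\subsection{Earlier viewpoints}
A \emph{weak $P$-partition} is a map $f:P\to\NN=\{0,1,2,\ldots\}$ with $f(i)\geq f(j)$ for $i<_Pj$. By Stanley's theory \cite{Stanley-thesis}, Theorem~\ref{thm:main} amounts to evaluating
$$
F_P(q):=\sum_f q^{|f|},\qquad\text{where } |f|:=\sum_{p\in P}f(p)
$$
and $f$ runs over the weak $P$-partitions.

Both proofs in \cite{FR} have two ingredients. One is a unique decomposition of $f$ into connected ideals that are pairwise nested or disjoint. The other is a description of $\Jconn(P)$ and $\Pi(P)$, found by following all connected ideals through the three operations. The first proof then applies inclusion-exclusion, and the second a complete intersection presentation of the ring of $P$-partitions.

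Zhou \cite{Zhou} gave a third proof, through a bijection between $P$-forests and maximum independent sets of the graph with vertices $\Jconn(P)$ and edges $\Pi(P)$. Davis \cite{Davis} used the same graph to shorten the characterization in \cite{FR} of the complete intersection case.

\subsection{Heaviest chains}
We work with elements in place of ideals. Call two elements of $P$ \emph{partners} if they are incomparable and have a common lower bound. The only property of forests with duplications that we need is
\begin{equation}\label{eq:star}\tag{$*$}
\text{every element has at most one partner.}
\end{equation}

Stanley's transfer map \cite[\S 3]{Stanley-polytopes} encodes a weak $P$-partition $f$ by arbitrary weights $g:P\to\NN$, with $f(p)$ the weight of a heaviest chain in $P_{\geq p}$. Under \eqref{eq:star} such a chain is easy to find: take all of $P_{\geq p}$ and discard the lighter member of each pair of partners in it. Thus $|f|$ is a sum of terms in disjoint sets of one or two weights, and $F_P(q)$ factors.

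The proof therefore needs no decomposition into connected ideals, no inclusion-exclusion over the duplications and no commutative algebra. The three operations are used once, to check \eqref{eq:star}. For an ordinary forest nothing is discarded, and the argument becomes the one of Boussicault, F\'eray, Lascoux and Reiner \cite[\S 6]{BFLR}; see also the proof of Reiner's inequality in \cite[\S 6]{ChanPak}.

\subsection{A converse}
Condition \eqref{eq:star} also shows that the hypothesis of Theorem~\ref{thm:main} cannot be weakened.

\begin{theorem}\label{thm:converse}
For a naturally labelled poset $P$ on $\{1,2,\ldots,n\}$, the following are equivalent:
\begin{enumerate}
\item[(i)] $P$ is a forest with duplications.
\item[(ii)] $P$ satisfies \eqref{eq:star}.
\item[(iii)] Formula \eqref{eq:main} holds for $P$.
\item[(iv)] $|\Jconn(P)|-|\Pi(P)|=n$.
\end{enumerate}
\end{theorem}

Here (iv) is the numerical form of the complete intersection condition, so the equivalence of (i) and (iv) is \cite[Theorem 1.3]{FR}. Condition (ii) condenses the three forbidden subposets of \cite[Theorem 10.5]{FR}, each of which has an element with two partners. We have not seen the implication from (iii) to (i) stated before.

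Sections~\ref{sec:partners} and~\ref{sec:proof} prove Theorem~\ref{thm:main} from the definitions, and a reader interested only in that result may stop there. Section~\ref{sec:converse} proves Theorem~\ref{thm:converse}, and Section~\ref{sec:question} raises a question.

\section{Partners}\label{sec:partners}

Let $\DDD(P)$ be the set of unordered pairs of partners in $P$. Then \eqref{eq:star} says that these pairs are disjoint.

\begin{lemma}\label{lem:star}
Forests with duplications satisfy \eqref{eq:star}.
\end{lemma}

\begin{proof}
One-element posets have no partners, and disjoint union creates no new ones.

Neither does hanging $P_2$ below $a$ in $P_1$. Indeed, let $x,y$ be partners in the result, with common lower bound $\ell$. If $\ell\in P_1$, they are partners in $P_1$. If $\ell\in P_2$, they lie in $P_2\cup(P_1)_{\geq a}$. Being incomparable, they lie both in $P_2$ or both in $(P_1)_{\geq a}$, and so they were already partners in $P_2$ or in $P_1$.

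Now duplicate a hanger $a$ of $P$. As $a$ is minimal in $P\setminus P_{<a}$, it has no partner there, and hence none in $P$ by the previous paragraph. Collapsing $a'$ onto $a$ sends each pair of partners other than $\{a,a'\}$ to a pair of partners in $P$, and such a pair avoids $a$. So the only new pair is $\{a,a'\}$, and it is disjoint from the old ones.
\end{proof}

For forests with duplications, the conclusion of the next lemma appears in \cite[Lemma 4.1]{FR}. From \eqref{eq:star} it follows without induction, by looking at maximal elements as in \cite[\S 3]{Zhou}. Note that a nonempty ideal is connected exactly when it is not a disjoint union of two nonempty ideals. In particular, principal ideals are connected, and so is the union of two connected ideals that meet.

\begin{lemma}\label{lem:ideals}
If $P$ satisfies \eqref{eq:star}, then the following lists are complete and have no repetitions:
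\begin{align*}
\Jconn(P)&=\{P_{\leq p}:p\in P\}\ \sqcup\ \{P_{\leq a}\cup P_{\leq b}:\{a,b\}\in\DDD(P)\},\\
\Pi(P)&=\big\{\{P_{\leq a},P_{\leq b}\}:\{a,b\}\in\DDD(P)\big\}.
\end{align*}
\end{lemma}

\begin{proof}
The listed ideals are connected and have different sets of maximal elements, and the listed pairs intersect nontrivially.

Let $J$ be a connected ideal. Take a maximal element of $J$, together with its partner if it has one that is also maximal in $J$. By \eqref{eq:star}, no other maximal element of $J$ shares a lower bound with these. Since $J$ is connected, there is no other maximal element, and $J$ is on the list.

Let $\{J,K\}\in\Pi(P)$. Choose a maximal element $a$ of $J$ outside $K$, and a maximal element $b$ of $K$ outside $J$. Both are maximal in the connected ideal $J\cup K$, so they are partners. A second maximal element of $J$ would have to be the partner $b$ of $a$, but $b\notin J$. Thus $J=P_{\leq a}$, and likewise $K=P_{\leq b}$.
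\end{proof}

\section{Proof of Theorem~\ref{thm:main}: heaviest chains}\label{sec:proof}

We recall, with their proofs, two facts of Stanley \cite{Stanley-thesis,Stanley-polytopes} about arbitrary finite posets.

\begin{proposition}\label{prop:Stanley}
Let $P$ be a poset on $\{1,2,\ldots,n\}$.
\begin{enumerate}
\item[(i)] If $P$ is naturally labelled, then
$\sum_{w\in\LLL(P)}q^{\maj(w)}=F_P(q)\prod_{i=1}^n(1-q^i)$.
\item[(ii)] There is a bijection from maps $g:P\to\NN$ to weak $P$-partitions $f$, given by
$$
f(p):=\max\Big\{\sum_{r\in C}g(r):C\text{ is a chain in }P_{\geq p}\Big\}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), list the elements by decreasing value of $f$, breaking ties by increasing label. This gives some $w\in\LLL(P)$. The $f$ giving a fixed $w$ are those whose differences $d_i:=f(w(i))-f(w(i+1))$, with $d_n:=f(w(n))$, are nonnegative for all $i$ and positive at the descents. Since $|f|=\sum_i i\,d_i$, they contribute $q^{\maj(w)}/\prod_i(1-q^i)$ to $F_P(q)$.

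For (ii), the definition of $f$ is equivalent to the recursion
\begin{equation}\label{eq:transfer}
f(p)=g(p)+\max_{r>_Pp}f(r),\qquad\text{where }\max\varnothing:=0.
\end{equation}
This determines each of $f,g$ from the other, and $g$ is nonnegative exactly when $f$ is a weak $P$-partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:star}, it suffices to treat a naturally labelled poset $P$ satisfying \eqref{eq:star}. Let $f$ correspond to $g$ as in Proposition~\ref{prop:Stanley}(ii).

Two incomparable elements of $P_{\geq p}$ are partners. So a subset of $P_{\geq p}$ is a chain exactly when it contains no pair from $\DDD(P)$. These pairs are disjoint, so one obtains a heaviest chain by removing from $P_{\geq p}$ a lighter member of each pair that it contains:
\begin{equation}\label{eq:key}
f(p)=\sum_{r\geq_Pp}g(r)\ -\sum_{\substack{\{a,b\}\in\DDD(P)\\ a,b\geq_Pp}}\min(g(a),g(b)).
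\end{equation}
Summing over $p$ gives
$$
|f|=\sum_{r\in P}|P_{\leq r}|\,g(r)\ -\sum_{\{a,b\}\in\DDD(P)}|P_{\leq a}\cap P_{\leq b}|\,\min(g(a),g(b)).
$$
The values of $g$ range freely over $\NN$. Hence $F_P(q)$ is a product, with one factor for each element without a partner and one for each pair of partners.

An element $r$ without a partner gives the factor $1/(1-q^{|P_{\leq r}|})$. For a pair $\{a,b\}$, put $A:=P_{\leq a}$ and $B:=P_{\leq b}$, and write $(g(a),g(b))=(m+i,m+j)$ with $\min(i,j)=0$. The pair contributes $m|A\cup B|+i|A|+j|B|$ to $|f|$, so its factor is
$$
\sum_{m\geq0}q^{m|A\cup B|}\sum_{\min(i,j)=0}q^{i|A|+j|B|}
=\frac{1}{1-q^{|A\cup B|}}\cdot\frac{1-q^{|A|+|B|}}{(1-q^{|A|})(1-q^{|B|})}.
$$
By Lemma~\ref{lem:ideals}, the product of all these factors is
\begin{equation}\label{eq:product}
F_P(q)=\frac{\prod_{\{J_1,J_2\}\in\Pi(P)}(1-q^{|J_1|+|J_2|})}{\prod_{J\in\Jconn(P)}(1-q^{|J|})}.
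\end{equation}
Multiply by $\prod_{i=1}^n(1-q^i)$ and apply Proposition~\ref{prop:Stanley}(i). The numerator and denominator now both have $n+|\DDD(P)|$ factors, and dividing each factor by $1-q$ gives \eqref{eq:main}.
\end{proof}

\begin{example}
The running example of \cite{FR} is the poset on $\{1,\ldots,8\}$ generated by the relations $1<_P5,6$ and $2<_P6$ and $3,4,5,6<_P7,8$. Its pairs of partners are $\{5,6\}$ and $\{7,8\}$. Writing $g_r$ for $g(r)$, one has
$$
|f|=g_1+g_2+g_3+g_4+\big(2g_5+3g_6-\min(g_5,g_6)\big)+\big(7g_7+7g_8-6\min(g_7,g_8)\big),
$$
and therefore
$$
F_P(q)=\frac1{(1-q)^4}\cdot\frac{1-q^5}{(1-q^2)(1-q^3)(1-q^4)}\cdot\frac{1-q^{14}}{(1-q^7)^2(1-q^8)}.
$$
Thus $|\LLL(P)|=8!\cdot\frac{5}{2\cdot3\cdot4}\cdot\frac{14}{7\cdot7\cdot8}=300$.
\end{example}

\begin{remark}
The same computation gives the finer formula \cite[Theorem 4.2]{FR}. There $f$ has weight $t^{\nu(f)}\prod_p x_p^{f(p)}$, where $\nu(f)$ is the total number of connected components of the ideals $I_k:=\{p:f(p)\geq k\}$ for $k\geq1$.

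By Lemma~\ref{lem:ideals}, the number of components of an ideal is the number of its maximal elements minus the number of pairs of partners among them. By \eqref{eq:transfer}, an element $p$ is maximal in $I_k$ exactly when $f(p)-g(p)<k\leq f(p)$. Partners $a,b$ have $P_{>a}=P_{>b}$, since an element above only one of them would be a second partner of the other. So $f-g$ agrees at $a$ and $b$, and
$$
\nu(f)=\sum_{r\in P}g(r)-\sum_{\{a,b\}\in\DDD(P)}\min(g(a),g(b)).
$$
Put $\xx^J:=\prod_{p\in J}x_p$. By this identity and \eqref{eq:key}, an element $r$ without a partner has weight $(t\xx^{P_{\leq r}})^{g(r)}$, and a pair has weight $(t\xx^{A\cup B})^m(t\xx^A)^i(t\xx^B)^j$. Hence the refined generating function is \eqref{eq:product} with each $q^{|J|}$ replaced by $t\xx^J$, and each $q^{|J_1|+|J_2|}$ by $t^2\xx^{J_1}\xx^{J_2}$.
\end{remark}

\section{Characterizing the product formula: proof of Theorem~\ref{thm:converse}}\label{sec:converse}

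Lemma~\ref{lem:star} shows that (i) implies (ii), and Section~\ref{sec:proof} that (ii) implies (iii). Three implications remain. The union map in the second and the construction in the third are taken from \cite[\S 10]{FR}.

\medskip\noindent
{\sf (iii) implies (iv).}
Compare the coefficients of $q^1$ in \eqref{eq:main}. Let $\mu$ be the number of minimal elements of $P$. A permutation of major index $1$ consists of some $k\neq1$ followed by the other labels in increasing order, and it lies in $\LLL(P)$ exactly when $k$ is minimal. Since $1$ is minimal, the coefficient on the left is $\mu-1$.

On the right, $[m]_q=1+q+O(q^2)$ for $m\geq2$, and exactly $\mu$ connected ideals have size $1$. So the coefficient there is $(n-1)+|\Pi(P)|-(|\Jconn(P)|-\mu)$. Equating the two gives (iv).

\medskip\noindent
{\sf (iv) implies (ii).}
The map $\{J_1,J_2\}\mapsto J_1\cup J_2$ sends $\Pi(P)$ to the set of nonprincipal connected ideals, which has $|\Jconn(P)|-n$ members. It is surjective. Indeed, given such an ideal $J$, let $K$ be maximal among the connected ideals strictly inside $J$. As $J$ is connected, some $p\in J\setminus K$ has $P_{\leq p}$ meeting $K$. Then $K\cup P_{\leq p}=J$ by maximality, and $\{K,P_{\leq p}\}\in\Pi(P)$ since $J$ is not principal. So (iv) forces the map to be injective.

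Suppose that $c$ has distinct partners $a,b$, named so that $b\not\leq_Pa$. Let $A,B,C$ be the principal ideals of $a,b,c$. Then $\{A\cup C,B\}\in\Pi(P)$. A different member of $\Pi(P)$ with the same union is $\{C,B\}$ if $a<_Pb$, and $\{A\cup C,B\cup C\}$ if $a,b$ are incomparable. This contradicts injectivity.

\medskip\noindent
{\sf (ii) implies (i).}
Induct on $|P|$, noting that \eqref{eq:star} passes to induced subposets. The case $|P|=1$ is trivial. A disconnected $P$ is a disjoint union of smaller posets. A poset with a maximum $a$ arises by hanging $P_{<a}$ below $a$ in $\{a\}$.

Otherwise, by Lemma~\ref{lem:ideals}, $P$ has exactly two maximal elements $a,b$, and they are partners. Sort the remaining elements into the nonempty set $L$ of those below both, the set $L_a$ of those below only $a$, and the set $L_b$ of those below only $b$. An element of $L_a$ lies below nothing in $L\cup L_b$, since it is not below $b$. It lies above nothing in $L$, since it would then be a second partner of $b$. By this and the symmetric statements for $L_b$, there are no relations between different sets among $L,L_a,L_b$.

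So $P$ is built by hanging $L$ below $a$ in $\{a\}$, duplicating $a$ to create $b$, and then hanging $L_a$ below $a$ and $L_b$ below $b$ when these are nonempty. By induction, $P$ is a forest with duplications. \qed

\section{A further question}\label{sec:question}

For any finite poset $P$, consider the graph with vertices $P$ and edges $\DDD(P)$. Elements of $P_{\geq p}$ in different components of this graph are comparable, so a heaviest chain in $P_{\geq p}$ can be chosen separately within each component. Proposition~\ref{prop:Stanley}(ii) therefore writes $F_P(q)$ as a product with one factor for each component; compare the factorization in \cite{Zhou}, which is indexed by the components of a graph on $\Jconn(P)$. Forests with duplications are the case in which all components have at most two vertices.

\begin{problem}
Find families of larger components whose factors have a closed form.
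\end{problem}

\end{document}
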